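\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\hX}{\widehat X}
\newcommand{\tP}{\widetilde P}

\title{A short proof of the Fredholm theorem for indicial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic operator on a manifold with cylindrical ends stops being Fredholm on exponentially weighted spaces when the weight reaches an indicial root. Y.~Wang showed that polynomial weights and a graph norm restore the Fredholm property. We give a short self-contained proof of this theorem, which treats Sobolev and Schauder spaces, and first and second-order operators, together. Apart from local elliptic regularity, it rests on one convolution estimate for $(\frac{d}{dt}-z)^{-1}$.
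\end{abstract}

\section{Introduction}

\subsection{The theory}

On a manifold with cylindrical ends, an asymptotically translation-invariant elliptic operator is Fredholm on spaces with weight $e^{-\beta t}$, provided $\beta$ avoids the discrete set of indicial roots. This goes back to \cite{LM} and \cite{MM}; for H\"older spaces see \cite{MP} and \cite[Proposition 2.4]{HHN}. Wang \cite{W} extended it to indicial $\beta$. Here we reprove the main theorem of \cite{W}, without using any of these theories. The model operators are as follows.

\begin{Def}\label{TID}
Let $E,F$ be Hermitian bundles over a closed Riemannian manifold $Y$, and let $\sigma_1:E\to F$, $\sigma_2:E\to E$ be bundle isomorphisms. A \emph{TID} (translation-invariant and diagonal) operator of order $m$ on $Y\times\R$ is
\[
P^0=\sigma_1(\partial_t-B)\sigma_2\quad(m=1),\qquad
P^0=\sigma_1(\partial_t^2-a_1\partial_t-B)\sigma_2\quad(m=2),
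\]
where $a_1\in\R$ and $B$ is self-adjoint on $L^2(Y,E)$. If $m=1$, $B$ is an elliptic differential operator of order one. If $m=2$, $B$ is the sum of a connection Laplacian $\nabla^*\nabla$ (for some metric on $Y$), a first-order differential operator, and a finite-rank operator with smooth kernel.
\end{Def}

\begin{Def}
For $\beta\in\R$, put $\Lambda_\beta=\beta$ if $m=1$, and $\Lambda_\beta=\beta^2-a_1\beta$ if $m=2$. We call $\beta$ \emph{super-indicial} if $m=2$, $\beta=a_1/2$, and $B$ has an eigenvalue $\le\Lambda_\beta$. We call $\beta$ \emph{indicial} if it is super-indicial or $\Lambda_\beta$ is an eigenvalue of $B$.
\end{Def}

Let $N$ be a complete manifold with finitely many cylindrical ends, and let $P$ be an operator on $N$ which is close to a TID operator on each end. For an integer $k\ge0$, $p\in[2,\infty)$, $\alpha\in(0,1)$ and $\gamma,b\in\R$, consider
\begin{align}
P&:\ \widehat W^{k+m,p}_{-\beta,\gamma,b-1}(N,E)\longrightarrow W^{k,p}_{-\beta,\gamma,b}(N,F),\label{sob}\\
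P&:\ \widehat C^{k+m,\alpha}_{-\beta,\gamma,b-1}(N,E)\longrightarrow C^{k,\alpha}_{-\beta,\gamma,b}(N,F).\label{sch}
\end{align}
In the targets, the component along $\ker(B-\Lambda_\beta)$ has weight $e^{-\beta t}t^b$ and the rest has weight $e^{-\beta t}t^\gamma$. The domains carry the matching graph norms (Definition \ref{norms}).

\begin{thm}[{\cite[Theorem 1.4]{W}}]\label{main}
Let $P$ be elliptic and $\beta$-ATID (Definition \ref{ATID}), with $\beta$ not super-indicial. Then
\begin{itemize}
\item the map \eqref{sob} is Fredholm if $b\ne1-\frac1p$ or $\beta$ is not indicial;
\item the map \eqref{sch} is Fredholm if $b\ne1$ or $\beta$ is not indicial.
\end{itemize}
\end{thm}

\begin{rmk}\label{defined}
The statement presupposes that $P$ carries the domain into the target; it is then bounded, by the closed graph theorem. We show that this is automatic if $\gamma=b$ or $\beta$ is not indicial. It is asserted in \cite{W} for all $\gamma$ and $b$, but in the remaining case it can fail (see the Appendix). We prove the theorem for all $\gamma$ and $b$, whenever the map in question exists.
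\end{rmk}

The weights may also differ from end to end (Theorem \ref{general}).

\subsection{The method}

The proof in \cite{W} builds right inverses on half-cylinders from three tables of solution formulas, four Hardy-type inequalities and an extension operator. A summation argument then passes from $L^2$ to the other norms. A right inverse leaves an error which is not compactly supported. So one must also prove that this error decays at the rate of the next indicial root, and use a weighted compact embedding.

We instead invert the model on the whole cylinder. The polynomial weight can be continued to $t<0$ in such a way that the substitution $t=\sinh s$ turns the indicial mode $\partial_t$ into $\partial_s-c$, with $c\ne0$. Then every mode is a product of factors $\partial-z$ with $\operatorname{Re}z\ne0$, and one lemma inverts them all. Since the inverse is two-sided, the errors of the global parametrix are compactly supported, and no decay theory is needed. (The decay estimates of \cite{W} have other uses there, which we do not discuss.)

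The ingredients have precedents. Combining an operator-valued Green's function with Young's inequality and local estimates is the method of Salamon \cite[Lemma 2.4]{Sal} for non-degenerate Floer operators; see also \cite[Chapter 3]{Don}, and \cite[Appendix B]{YZ} for polynomial H\"older weights. The Neumann series and the patching are standard, as in \cite{LM,W}. A logarithmic substitution is a classical way to prove Hardy's inequality. The operator $d/dt$ on the line with polynomial weights, including different exponents at $\pm\infty$, is studied in \cite{JS,JSW}. Splitting off a degenerate direction and weighting it polynomially already appears in \cite[Section 5.2]{Lee}. What we add is the combination of these ideas, and the treatment of $\gamma\ne b$.

\medskip
\noindent\textbf{Organization of this note:} Section \ref{prep} fixes the spaces and the hypotheses. Section \ref{local} inverts the operator on one cylinder, and Section \ref{global} patches the inverses. The Appendix gives the example for Remark \ref{defined}.

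\section{Preparation}\label{prep}

Put $Z^j=W^{j,p}$ and $q=p$ in the Sobolev theory. Put $Z^j=C^{j,\alpha}$ and $q=\infty$ in the Schauder theory. In both cases the condition on $b$ reads
\[
c:=b-1+\tfrac1q\ne0 .
\]
Real bundles may be complexified. On an end, we represent a section $\xi$ of $E$ and a section $h$ of $F$ by
\begin{equation}\label{ident}
u=e^{-\beta t}\sigma_2\xi,\qquad f=e^{-\beta t}\sigma_1^{-1}h .
\end{equation}
With $A=B-\Lambda_\beta$ and $a=a_1-2\beta$, the model $P^0$ becomes
\[
L=\partial_t-A\quad(m=1),\qquad L=\partial_t^2-a\partial_t-A\quad(m=2).
\]
The operator $A$ has discrete spectrum and an orthonormal basis of smooth eigensections. Let $V=\ker A$, and write $u=u^\perp+u^\parallel$ for the splitting along $V^\perp\oplus V$ on each slice. That $\beta$ is not super-indicial means:
\begin{equation}\label{nonsuper}
\text{if $m=2$ and $a=0$, then all eigenvalues of $A$ are positive.}
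\end{equation}
Under this assumption, $\beta$ is indicial exactly when $V\ne0$.

\begin{Def}[Weights]
Let $\jt=\sqrt{1+t^2}$. A \emph{weight} is a smooth function $w>0$ on $\R$ with $|w'/w|\le M/\jt$ for some $M$. Integrating this inequality gives
\begin{equation}\label{peetre}
w(t+s)\le(1+|s|)^{2M}w(t).
\end{equation}
Let $S_n=Y\times(n-1,n+1)$ and $2S_n=Y\times(n-2,n+2)$. The space $X^j_w$ consists of the sections over $Y\times\R$ for which
\[
|u|_{j,w}=\big\|\big(w(n)\,|u|_{Z^j(S_n)}\big)_{n\in\mathbb Z}\big\|_{\ell^q}<\infty .
\]
For a Hilbert space $H$, let $L^q_w(H)=\{u:\ wu\in L^q(\R,H)\}$.
\end{Def}

Since $q\ge2$, we have $X^j_w\subset L^q_w(L^2(Y))$. The projections $u\mapsto u^\perp,u^\parallel$ are bounded on $Z^j(S_n)$, uniformly in $n$. We use the weights
\begin{equation}\label{rho}
\omega=\jt^\gamma,\qquad \rho=\jt^{1-\frac1q}\,(t+\jt)^c .
\end{equation}
For $t\ge1$ they are comparable to $t^\gamma$ and $t^b$.

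\begin{Def}[Graph norms]\label{norms}
The Banach spaces $\hX=\hX^\perp\oplus\hX^\parallel$ and $X=X^\perp\oplus X^\parallel$ over $Y\times\R$ consist of the sections with finite norms
\[
|u|_{\hX}=|u^\perp|_{k+m,\omega}+|u^\parallel|_{k+m,\rho/\jt}+|\partial_tu^\parallel|_{k+m-1,\rho},
\qquad
|f|_X=|f^\perp|_{k,\omega}+|f^\parallel|_{k,\rho}.
\]
Take a partition of unity $\chi_0,\dots,\chi_l$ on $N$. Here $\chi_0$ has compact support, and for $i\ge1$, $\chi_i$ is a function of $t$ supported in the part $t\ge1$ of the $i$-th end. Using \eqref{ident}, the domain and the target in \eqref{sob}, \eqref{sch} are defined by the norms
\[
|\chi_0\xi|_{Z^{k+m}}+\sum_{i\ge1}|\chi_i\xi|_{\hX}\qquad\text{and}\qquad
|\chi_0h|_{Z^k}+\sum_{i\ge1}|\chi_ih|_X .
\]
\end{Def}

These norms are equivalent to those of \cite[Definitions 2.3, 2.7]{W}. For $m=2$ the graph norm there has one more term, involving $\partial_t^2-\beta^2=(\partial_t+\beta)(\partial_t-\beta)$, which is bounded by the others.

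\begin{Def}\label{ATID}
We call $P$ \emph{elliptic} if $P=D+K$, where $D$ is an elliptic differential operator of order $m$ with smooth coefficients, and $K:Z^{k+m-1}_{loc}\to Z^k_{loc}$ is continuous. (The term $K$ allows for integral terms like those in Definition \ref{TID}.)

On an end, write $P=L+R$ by means of \eqref{ident}. We call $P$ \emph{$\beta$-ATID} if on each end there is a $t_0\ge1$ with two properties. First, $P$ is local in $t$: if a section vanishes on an open slab $Y\times I$ with $I\subset(t_0,\infty)$, then so does its image. Second, for all $u$ and all integers $n\ge t_0+1$,
\begin{equation}\label{small}
|Ru^\perp|_{Z^k(S_n)}\le\delta_0|u^\perp|_{Z^{k+m}(S_n)},\qquad
|Ru^\parallel|_{Z^k(S_n)}\le\frac{\delta_0}{n}|u^\parallel|_{Z^{k+m}(S_n)} .
\end{equation}
Here $\delta_0>0$ is a small constant, fixed in Theorem \ref{pert}. As in \cite{W}, it depends on $P^0$ and on the parameters of the spaces, but not on $t_0$.
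\end{Def}

\begin{rmk}
The condition in \cite[Definition 2.8]{W} asks, for every $k\le k_0$, for \eqref{small} in H\"older norms and also in pointwise $C^k$-norms. The pointwise form gives locality in $t$, and integrating it gives \eqref{small} in Sobolev norms. The substitution \eqref{ident} changes $\delta_0$ only by a fixed factor. So that condition implies ours for every $k\le k_0$.
\end{rmk}

Theorem \ref{main} is a special case of the following version, which is \cite[Theorem 2.11]{W}. Remark \ref{defined} applies to it end by end.

\begin{thm}\label{general}
Give each end its own $\beta,\gamma,b$, and let $P$ be elliptic and $\beta$-ATID. Suppose that on each end \eqref{nonsuper} holds, and $c\ne0$ or $V=0$. Then \eqref{sob}, respectively \eqref{sch}, is Fredholm.
\end{thm}

Besides the Sobolev and compact embedding theorems, we quote one fact from local elliptic theory; see \cite[Section 18.1]{Hor} and \cite[Chapter 13, Sections 6 and 8]{Tay}.

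\medskip
\noindent\textbf{(E)} \emph{An elliptic differential operator $D$ of order $m$ with smooth coefficients has a properly supported parametrix $G$, such that $DG-1$ and $GD-1$ have smooth kernels. For $j\ge0$, $1<r<\infty$ and $0<\alpha<1$, $G$ is continuous as a map $W^{j,r}_{loc}\to W^{j+m,r}_{loc}$ and $C^{j,\alpha}_{loc}\to C^{j+m,\alpha}_{loc}$. In particular $u$ has $m$ more derivatives than $Du$ in each of these scales.}

\medskip
\noindent\textbf{Dependence of the constants:} $C$ depends only on $P^0$ and the parameters of the spaces. It does not depend on $R$, $t_0$, $n$, or the number $T$ below.

\section{The local inverses}\label{local}

In this section we fix one end, and assume \eqref{nonsuper} and that $c\ne0$ or $V=0$. Fix a smooth function $\theta$ with $\theta=0$ for $t\le0$ and $\theta=1$ for $t\ge1$. Put $\theta_T(t)=\theta(t-T)$. For $T\ge t_0+2$, locality in $t$ makes $\theta_TR$ an operator on the whole cylinder $Y\times\R$.

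\begin{thm}\label{model}
$L:\hX\to X$ is an isomorphism.
\end{thm}

\begin{thm}\label{pert}
Suppose \eqref{small} holds with $\delta_0$ small enough.
\begin{enumerate}
\item[(i)] If $\gamma=b$ or $V=0$, then $\theta_TR:\hX\to X$ is bounded.
\item[(ii)] If $\theta_TR:\hX\to X$ is bounded for one $T$, then $L+\theta_TR:\hX\to X$ is an isomorphism for all large $T$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{pert} assuming Theorem \ref{model}]
Multiply the inequalities \eqref{small} by $\omega(n)$ and $\rho(n)$ respectively, and take $\ell^q$-norms:
\[
|\theta_TRu^\perp|_{k,\omega}\le C\delta_0|u^\perp|_{\hX},\qquad
|\theta_TRu^\parallel|_{k,\rho}\le C\delta_0|u^\parallel|_{\hX}.
\]
The sections on the left are supported in $t\ge T$, where $\rho/\omega$ is comparable to $t^{b-\gamma}$. Write $\theta_TR$ as a $2\times2$ matrix, in which $R_{\parallel\perp}$ is the block from $\hX^\perp$ to $X^\parallel$, and so on. Then
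\begin{gather*}
\|R_{\perp\perp}\|+\|R_{\parallel\parallel}\|\le C\delta_0,\\
\|R_{\parallel\perp}\|\le C\delta_0T^{b-\gamma}\ \text{ if }b\le\gamma,\qquad
\|R_{\perp\parallel}\|\le C\delta_0T^{\gamma-b}\ \text{ if }\gamma\le b .
\end{gather*}
This proves (i).

For (ii), let $\theta_{T_0}R$ be bounded. For $T\ge T_0+1$ we have $\theta_TR=\theta_T\theta_{T_0}R$, so all four blocks are bounded uniformly in $T$. Hence $\|R_{\parallel\perp}\|\,\|R_{\perp\parallel}\|$ is at most $C\delta_0^2$ if $\gamma=b$, and tends to $0$ as $T\to\infty$ if $\gamma\ne b$.

The operator $L$ is block diagonal. Let $\kappa=\|L^{-1}\|$. For small $\delta_0$, the Neumann series inverts the diagonal blocks of $L+\theta_TR$, with inverses of norm at most $2\kappa$. For small $\delta_0$ and large $T$ we also have $4\kappa^2\|R_{\parallel\perp}\|\,\|R_{\perp\parallel}\|<1$. Then the Schur complement is invertible by another Neumann series, and so $L+\theta_TR$ is invertible.
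\end{proof}

Theorem \ref{model} needs two lemmas. The first solves the equation in a weak norm, and the second recovers the derivatives.

\begin{lem}\label{ode}
Let $(\phi_\nu)$ be an orthonormal basis of a separable Hilbert space $H$. Let $\pi_\nu$ be monic polynomials of a common degree, all of whose roots satisfy $|\operatorname{Re}z|\ge\epsilon>0$. Then for each weight $w$ and each $f=\sum f_\nu\phi_\nu\in L^q_w(H)$, there is exactly one $u=\sum u_\nu\phi_\nu\in L^q_w(H)$ with $\pi_\nu(\partial_t)u_\nu=f_\nu$ for all $\nu$.
\end{lem}

\begin{proof}
By \eqref{peetre} each $u_\nu$ is a tempered distribution, and $\pi_\nu$ has no imaginary root. So the Fourier transform gives uniqueness.

For existence we solve one linear factor at a time, so let $\pi_\nu(z)=z-z_\nu$. The operator $\partial_t-z$ has the fundamental solution
\[
g_z(s)=e^{zs}\mathbf 1_{s>0}\quad(\operatorname{Re}z<0),\qquad
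g_z(s)=-e^{zs}\mathbf 1_{s<0}\quad(\operatorname{Re}z>0).
\]
Define $\Gamma(s)\phi_\nu=g_{z_\nu}(s)\phi_\nu$. Then $\|\Gamma(s)\|\le e^{-\epsilon|s|}$. The function $u(t)=\int\Gamma(s)f(t-s)\,ds$ solves the equations, and by \eqref{peetre},
\[
w(t)\|u(t)\|\le\int_\R e^{-\epsilon|s|}(1+|s|)^{2M}\,w(t-s)\|f(t-s)\|\,ds .
\]
Young's inequality $L^1*L^q\subset L^q$ gives $u\in L^q_w(H)$.
\end{proof}

\begin{lem}\label{reg}
Let $w$ be a weight and $j\ge0$. If $u\in L^q_w(L^2(Y))$ and $Lu\in X^j_w$ as a distribution, then $u\in X^{j+m}_w$. Likewise, if $u\in L^q_w(V)$ and $(\partial_t-z)u\in X^j_w$ for a constant $z$, then $u\in X^{j+1}_w$.
\end{lem}

\begin{proof}
We use the interior estimate
\begin{equation}\label{interior}
|u|_{Z^{j+m}(S_n)}\le C\big(|Lu|_{Z^j(2S_n)}+|u|_{L^2(2S_n)}\big).
\end{equation}
Multiply it by $w(n)$ and take the $\ell^q$-norm. The right side is finite, because $q\ge2$ and $w$ is comparable to $w(n)$ on $2S_n$. This proves the first claim. The second is the same argument with $Y$ a point, since $V$ is finite-dimensional.

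The finite-rank term of $B$ does not affect \eqref{interior}, for the following reason. Write $L=D+K$, where $D$ is an elliptic differential operator and $K$ comes from that term. Then $K$ preserves all the spaces $W^{j,r}_{loc}$ and $C^{j,\alpha}_{loc}$ on $2S_n$. Suppose the right side of \eqref{interior} is finite, and apply (E) repeatedly to $Du=Lu-Ku$. If $u\in L^r_{loc}$ with $r$ finite and $2\le r\le q$, we get $u\in W^{1,r}_{loc}$. By Sobolev embedding, finitely many such steps give $u\in Z^0_{loc}$. Further steps gain derivatives until $u\in Z^{j+m}_{loc}$. The closed graph theorem now gives \eqref{interior}, and translation invariance makes $C$ independent of $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{model}}]
The operator $L$ preserves the splitting. On $V$-valued sections it equals $\partial_t$ or $(\partial_t-a)\partial_t$. Hence $L:\hX\to X$ is bounded, and by the open mapping theorem it suffices to show that it is bijective on each summand.

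\medskip
\emph{The perpendicular part.} Let $(\phi_\nu)$ be an eigenbasis of $V^\perp$. Its eigenvalues $\lambda_\nu$ are bounded away from $0$. On the $\nu$-th mode, $L$ acts as $\pi_\nu(\partial_t)$, where $\pi_\nu(z)$ is $z-\lambda_\nu$ or $z^2-az-\lambda_\nu$. A real root satisfies $z=\lambda_\nu$ or $z(z-a)=\lambda_\nu$, so the real roots are bounded away from $0$. A non-real root has real part $a/2$, and by \eqref{nonsuper} there is none when $a=0$.

Thus Lemma \ref{ode} applies. For $f\in X^\perp$ it gives a unique $u\in L^q_\omega(V^\perp)$ which solves the equation in every mode. The partial sums of $u$ and $f$ converge in $L^2_{loc}$, so $Lu=f$ as distributions. By Lemma \ref{reg}, $u\in\hX^\perp$.

\medskip
\emph{The parallel part.} Let $V\ne0$, so that $c\ne0$. All sections now take values in $V$. If $m=2$, then $a\ne0$ by \eqref{nonsuper}, and the two lemmas show that $\partial_t-a:X^{k+1}_\rho\to X^k_\rho$ is bijective. So for either value of $m$ it remains to show that
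\[
\partial_t:\hX^\parallel\longrightarrow X^{k+m-1}_\rho
\]
is bijective.

Let $v\in X^{k+m-1}_\rho$. Substitute $t=\sinh s$, so that $dt=\jt\,ds$ and $t+\jt=e^s$, and put
\[
\tilde u(s)=e^{cs}u(t),\qquad \tilde v(s)=e^{cs}\jt\,v(t).
\]
By the choice \eqref{rho} of $\rho$,
\[
\|\tilde u\|_{L^q(ds)}=\|\rho\jt^{-1}u\|_{L^q(dt)},\qquad
\|\tilde v\|_{L^q(ds)}=\|\rho v\|_{L^q(dt)},
\]
and the equation $\partial_tu=v$ becomes
\[
(\partial_s-c)\,\tilde u=\tilde v .
\]
Since $c\ne0$, Lemma \ref{ode} with $w=1$ shows that $\partial_tu=v$ has exactly one solution $u\in L^q_{\rho/\jt}(V)$. As $v\in X^{k+m-1}_\rho\subset X^{k+m-1}_{\rho/\jt}$, Lemma \ref{reg} gives $u\in X^{k+m}_{\rho/\jt}$. Together with $\partial_tu=v$, this says that $u\in\hX^\parallel$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{global}

Take a smooth function of $t$ on an end which vanishes for $t\le1$ and is constant for large $t$. Multiplication by it carries the spaces on $N$ boundedly to $\hX$ and $X$, and back. Since $P$ is local in $t$ and $L$ is bounded, $P$ is therefore bounded on $N$ exactly when $\theta_TR:\hX\to X$ is bounded for every end. By Theorem \ref{pert}(i), this holds in the cases listed in Remark \ref{defined}.

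Assume now that $P$ is bounded. By Theorem \ref{pert}(ii), we can choose $T$ so that for each end $i=1,\dots,l$ the operator $\tP_i=L+\theta_TR$ has a bounded inverse $Q_i:X\to\hX$. For the interior, put $\tP_0=D$ and $Q_0=G$, where $P=D+K$ and $G$ is given by (E).

Choose smooth functions on $N$ with $\psi_0^2+\dots+\psi_l^2=1$. Here $\psi_0$ has compact support. For $i\ge1$, $\psi_i$ is a function of $t$ on the $i$-th end, supported in $t\ge T+2$ and equal to $1$ for large $t$. Then
\[
Q=\sum_{i=0}^{l}\psi_iQ_i\psi_i
\]
is bounded from the target of $P$ to its domain. For $i\ge1$ we have $\tP_i=P$ on $t>T+1$, and so
\begin{align*}
P\psi_i-\psi_i\tP_i&=[P,\psi_i]\theta_T, & \psi_iP-\tP_i\psi_i&=\theta_T[\psi_i,P]\qquad(i\ge1),\\
P\psi_0-\psi_0\tP_0&=[D,\psi_0]+K\psi_0, & \psi_0P-\tP_0\psi_0&=[\psi_0,D]+\psi_0K .
\end{align*}
These operators have order at most $m-1$, that is, they are continuous from $Z^{k+m-1}_{loc}$ to $Z^k_{loc}$. Their values are supported in a fixed compact set, because far out on each end the $\psi_i$ are constant and $P$ is local in $t$. Bounded subsets of $Z^{k+m}_{loc}$ are relatively compact in $Z^{k+m-1}_{loc}$, so all these operators are compact. The operators $\psi_0(DG-1)\psi_0$ and $\psi_0(GD-1)\psi_0$ are compact as well, since their kernels are smooth with compact support. Hence, modulo compact operators,
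\[
PQ\equiv\sum_i\psi_i\tP_iQ_i\psi_i\equiv\sum_i\psi_i^2=1,\qquad
QP\equiv\sum_i\psi_iQ_i\tP_i\psi_i\equiv\sum_i\psi_i^2=1 .
\]
An operator which is invertible modulo compact operators is Fredholm.\qed

\section{Appendix}

We show that for $\gamma\ne b$ the ATID condition does not make $P$ carry the domain into the target. The example plays no part in the proof.

Take an end with $Y=\R/2\pi\mathbb Z$, trivial line bundles, $\beta=0$ and $P^0=\partial_t+\mathrm i\,\partial_y$. Then $V$ consists of the constants. For small $\delta\ne0$, the operator
\[
P=P^0+\delta\big(t^{-1}e^{\mathrm iy}+e^{-\mathrm iy}\partial_y\big)
\]
is elliptic, and it satisfies both \eqref{small} and the condition of \cite{W} with $\delta_0=C|\delta|$. Choose $\mu$ strictly between $\gamma+\frac1q$ and $b+\frac1q$, and cut off the following sections to large $t$.
\begin{itemize}
\item If $\gamma>b$, then $\xi=t^{1-\mu}$ is in the domain, but $(P\xi)^\perp=\delta t^{-\mu}e^{\mathrm iy}$ is not in the target.
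\item If $\gamma<b$, then $\xi=t^{-\mu}e^{\mathrm iy}$ is in the domain, but $(P\xi)^\parallel=\mathrm i\delta t^{-\mu}$ is not in the target.
\end{itemize}

\end{document}
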